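# A second-moment proof of the central limit theorem for the Gram–Schmidt Walk design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Dey and Goswami proved a central limit theorem, with the exact limiting variance, for the Horvitz–Thompson estimator under the Gram–Schmidt Walk design with random pivots. We give a short, self-contained proof under weaker hypotheses. We couple the design with independent fair signs so that the two are close in $L^2$ in every direction orthogonal to the covariates. The coupling estimate uses only second moments, and it gives normality and the variance together.

## 1. Introduction

### The design

There are $n$ units, with potential outcome vectors $a,b\in\mathbb R^n$ and a nonzero $n\times d$ covariate matrix $X$ with rows $x_i^\top$. Put $\xi=\max_i\|x_i\|$, fix $\phi\in(0,1)$, and let

$$G=\phi I+(1-\phi)\xi^{-2}XX^\top .$$

This is the Gram matrix of the augmented covariate vectors in [2, 4]. Its diagonal entries are at most $1$.

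The Gram–Schmidt Walk [1, 4] moves in $[-1,1]^n$, starting at $0$. A unit is *alive* if its coordinate lies in $(-1,1)$, and *frozen* otherwise. A *pivot* $p$ is chosen uniformly among the alive units and is kept until it freezes. One step is as follows.

1. Let $u$ minimize $u^\top Gu$ among vectors supported on the alive units with $u_p=1$.
2. Add $\delta u$ to the current point. Here $\delta$ is either the largest or the smallest value that keeps the point in the cube, chosen at random so that $\delta$ has mean zero.

Each step freezes at least one unit. The walk is therefore a martingale that ends, within $n$ steps, at some $z\in\{\pm1\}^n$.

Equivalently, we may draw a uniformly random order of the units in advance and always take the first alive unit as pivot. Indeed, when a new pivot is needed, the past reveals only that each earlier pivot preceded the other units then alive. This information is symmetric in the units still alive, so the first of them is uniform. Given the order, the walk is a Markov chain.

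The average treatment effect and its Horvitz–Thompson estimator are

$$\tau=\frac1n\sum_i(a_i-b_i),\qquad \hat\tau=\frac1n\sum_i\big[(1+z_i)a_i-(1-z_i)b_i\big].$$

Thus $\hat\tau-\tau=\langle z,\mu\rangle/n$, where $\mu=a+b$. Write

$$\mu=X\beta+v,\qquad X^\top v=0,\qquad \alpha=\|v\|_\infty/\|v\| .$$

In asymptotic statements all the data may depend on $n$, and $v\ne0$.

### Known results

The walk is due to Bansal, Dadush, Garg and Lovett [1]. Harshaw, Sävje, Spielman and Zhang [4] introduced the design and proved covariance and subgaussian bounds. An early version of [4] proved a central limit theorem for a fixed pivot order, assuming a lower bound on the variance, and conjectured one for random pivots. Chatterjee, Dey and Goswami [2] settled the conjecture with the following theorem.

**Theorem A** ([2, §1.5]). *Let $d$ be fixed and let $\phi$ be bounded away from $0$ and $1$. Suppose that, for constants $c,C>0$,*

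$$\alpha\le \frac{C}{\log^{3+c}n},\quad \|\beta\|^2\le C\log n,\quad \lambda_{\min}(X^\top X)\ge cn,\quad \xi^2\le Cd\log n,\quad \|v\|^2\ge\log^{2+c}n .$$

*Then $(\hat\tau-\tau)/\sqrt{\operatorname{Var}\hat\tau}\Rightarrow N(0,1)$ and $n^2\operatorname{Var}\hat\tau/\|v\|^2\to1$.*

They derive it from a more general statement.

**Theorem B** ([2, §1.7]). *Let $\phi$ be bounded away from $0$, let $d\le n$, and let $X^\top v=0$. Put $Y=\xi^{-1}\sqrt{(1-\phi)/\phi}\,X$ and $\kappa=n/\lambda_{\min}(Y^\top Y)$. If $\sqrt d\,\alpha\kappa^2\log n\to0$, then $\langle z,v\rangle/\sqrt{\operatorname{Var}\langle z,v\rangle}\Rightarrow N(0,1)$ and $\operatorname{Var}\langle z,v\rangle/\|v\|^2\to1$.*

The published version of [4] has its own central limit theorem under different conditions, which we do not claim to subsume. We know of no proof of Theorems A and B other than the one in [2].

### What is new

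Let $r$ be the rank of $X$. Let $h$ be the maximal leverage, that is, the largest diagonal entry of the orthogonal projection onto the column space of $X$.

**Theorem 1.** *For every $X$ and $\phi$, the design $z$ can be coupled with a uniformly distributed $\eta\in\{\pm1\}^n$ so that, for every $v$ with $X^\top v=0$,*

$$\big\|\langle z-\eta,v\rangle\big\|_{L^2}\le 8\,\phi^{-1/2}(rh)^{1/8}\,\|v\| .$$

**Corollary 2.** *Suppose that $\phi$ is bounded away from $0$ and that*

$$rh\to0,\qquad \alpha\to0,\qquad \frac{\xi^2\|\beta\|^2}{(1-\phi)\|v\|^2}\to0 .$$

*Then $\langle z,\mu\rangle/\sqrt{\operatorname{Var}\langle z,\mu\rangle}\Rightarrow N(0,1)$ and $\operatorname{Var}\langle z,\mu\rangle/\|v\|^2\to1$.*

Section 4 shows that Corollary 2 contains Theorems A and B. It also shows that the rate condition in Theorem B can be weakened to the two separate conditions $\alpha\to0$ and $\kappa=o(\sqrt n)$.

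The proof in [2] passes through two auxiliary processes and the martingale central limit theorem. It uses matrix concentration by exchangeable pairs, fourth moments for sampling without replacement, and an analysis of the quadratic variation. It then imports the subgaussian bound of [4] to identify the variance. Two changes remove all of these ingredients.

* We compare the walk directly with $\langle\eta,v\rangle$, a sum of independent variables with variance exactly $\|v\|^2$.
* We stop the comparison while a fraction $\varepsilon$ of the units is still alive, or earlier if something goes wrong. A variance bound for the restarted walk covers the final steps and the exceptional events at once. Only one random matrix then needs control, and Chebyshev's inequality suffices.

Several ideas are borrowed. Lemma 3 below is the covariance bound of [4], based on the pivot phases of [1, 4]; we prove it in full. From [2] we take the use of shared uniform variables for steps and signs. We also take from [2] the observation that, early in the walk, only pivots freeze and one low-dimensional martingale governs all the alive coordinates. Comparing a design with an independent sum in $L^2$ goes back to Hájek [3].

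## 2. Three preliminary facts

### The step direction

Let the columns of the $n\times r$ matrix $W$ be orthonormal eigenvectors of $XX^\top$ with nonzero eigenvalues. Then $G=\phi(I+W\Lambda^{-1}W^\top)$ for a positive diagonal matrix $\Lambda$. The rows $w_i^\top$ of $W$ satisfy

$$\sum_i w_iw_i^\top=I,\qquad \sum_i\|w_i\|^2=r,\qquad \|w_i\|^2\le h .$$

Also $\sum_i v_iw_i=0$ whenever $X^\top v=0$.

If $p$ is the pivot and $J$ is the set of other alive units, the step direction is

$$u=e_p-\sum_{i\in J}\langle w_i,c\rangle e_i,\qquad c=\Big(\Lambda+\sum_{i\in J}w_iw_i^\top\Big)^{-1}w_p. \tag{1}$$

Indeed, this $u$ has $W^\top u=\Lambda c$. Hence $(Gu)_i=\phi(u_i+\langle w_i,c\rangle)=0$ for $i\in J$, which is the condition for the minimum.

### The variance of a random sample

Let $y_1,\dots,y_n$ be vectors in a Euclidean space, with average $\bar y$. If $L$ is a uniformly random $m$-subset of $\{1,\dots,n\}$, then

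$$\mathbb E\Big\|\sum_{i\in L}(y_i-\bar y)\Big\|^2\le\frac mn\sum_i\|y_i-\bar y\|^2\le\frac mn\sum_i\|y_i\|^2. \tag{2}$$

To see this, expand the square. All pairs $i\ne j$ are equally likely to lie in $L$, and $\sum_{i\ne j}\langle y_i-\bar y,y_j-\bar y\rangle=-\sum_i\|y_i-\bar y\|^2\le0$.

### The variance of the walk from any starting point

**Lemma 3.** *Fix the order and start the walk at any $z^0\in[-1,1]^n$, with alive set $A$. For every $\mu\in\mathbb R^n$, its endpoint $z$ satisfies*

$$\mathbb E\langle z-z^0,\mu\rangle^2\le q(A):=\max\{\langle u,\mu\rangle^2:\ \operatorname{supp}u\subseteq A,\ u^\top Gu\le1\}.$$

*Proof.* Use the inner product $\langle u,u'\rangle_G=u^\top Gu'$. Let $P_A$ be the orthogonal projection, in this inner product, onto the vectors supported on $A$. With $f=G^{-1}\mu$ we have $\langle u,\mu\rangle=\langle u,f\rangle_G$ and $q(A)=\|P_Af\|_G^2$.

We use induction on $|A|$, the empty case being trivial. Let $p$ be the first pivot and $\ell$ the step at which it freezes. Write $A_t$ for the alive set before step $t$, and $z^t=z^{t-1}+\delta_tu^t$ for the position after it.

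For $t\le\ell$, the minimizing direction is

$$u^t=e_p-P_{A_t\setminus p}\,e_p=(P_A-P_{A_t\setminus p})e_p .$$

The operator in parentheses is an orthogonal projection, and $\|e_p\|_G\le1$. By Cauchy–Schwarz,

$$\langle u^t,\mu\rangle^2\le\|(P_A-P_{A_t\setminus p})f\|_G^2=q(A)-q(A_t\setminus p)=:\gamma_t .$$

Put $\gamma_0=0$. The sequence $\gamma_t$ is nondecreasing, and $\gamma_t$ is known before step $t$.

Let $s_t=1-(z^t_p)^2\in[0,1]$, so that $s_\ell=0$. On $\{t\le\ell\}$, the variables $\delta_t^2$ and $s_{t-1}-s_t$ have the same conditional mean given the past. Orthogonality of martingale increments and summation by parts give

$$\mathbb E\langle z^\ell-z^0,\mu\rangle^2\le\mathbb E\sum_{t\le\ell}(s_{t-1}-s_t)\gamma_t=\mathbb E\sum_{t\le\ell}s_{t-1}(\gamma_t-\gamma_{t-1})\le\mathbb E\gamma_\ell\le q(A)-\mathbb E\,q(A_{\ell+1}).$$

The last inequality holds because $A_{\ell+1}\subseteq A_\ell\setminus p$. Given the first $\ell$ steps, $\langle z-z^\ell,\mu\rangle$ has mean zero and, by induction, second moment at most $q(A_{\ell+1})$. Adding the two bounds proves the lemma. ∎

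Since $u^\top Gu=\phi\|u\|^2+(1-\phi)\xi^{-2}\|X^\top u\|^2$, Cauchy–Schwarz gives the two cases that we need:

$$\mathbb E\langle z-z^0,v\rangle^2\le\frac1\phi\sum_{i\in A}v_i^2,\qquad\quad \mathbb E\langle z-z^0,X\beta\rangle^2\le\frac{\xi^2\|\beta\|^2}{1-\phi}. \tag{3}$$

## 3. Proof of Theorem 1

**The coupling.** Draw the random order and number the units $1,\dots,n$ accordingly. The list $(w_k,v_k)_{k\le n}$ is now a uniformly random rearrangement of a fixed list.

Independently, draw i.i.d. uniform variables $U_1,\dots,U_n$ on $[0,1]$. At step $k$, take the positive value of $\delta_k$ exactly when $U_k$ is at most the probability of that value. Set $\eta_k=1$ if $U_k\le1/2$, and $\eta_k=-1$ otherwise. Given the order, $\eta$ is uniform on $\{\pm1\}^n$, so it is also uniform in the original numbering.

Write $z^k$ for the position after $k$ steps, and set $\delta_k=0$ once the walk has ended. Let $\mathcal F_k$ be generated by the whole order and $U_1,\dots,U_k$.

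Normalize $\|v\|=1$ and put $\varepsilon=(rh)^{1/4}$. We must show that

$$\|\langle z-\eta,v\rangle\|_{L^2}\le8\sqrt{\varepsilon/\phi}.$$

By (3), the left side is at most $\phi^{-1/2}+1\le2\phi^{-1/2}$, so we may assume $\varepsilon<1/6$. Let $m=\lceil\varepsilon n\rceil$ and $N=n-m$. Since $\varepsilon\ge rh\ge1/n$, we have $\varepsilon\le m/n\le2\varepsilon$.

**Step 1: the last $m$ units are well conditioned.** Consider the event

$$\mathcal E=\Big\{\sum_{i>N}w_iw_i^\top\succeq\frac\varepsilon2I\Big\}\in\mathcal F_0 .$$

The sum has mean $(m/n)I$. Off $\mathcal E$, its Frobenius distance from this mean is at least $m/(2n)$. Apply (2) to the matrices $w_iw_i^\top$, using $\sum_i\|w_i\|^4\le rh=\varepsilon^4$. Chebyshev's inequality gives

$$\mathbb P(\mathcal E^c)\le\frac{(m/n)\,\varepsilon^4}{(m/(2n))^2}\le4\varepsilon^3 .$$

Define the $\mathcal F_0$-measurable vectors $c_k=(\Lambda+\sum_{i>k}w_iw_i^\top)^{-1}w_k$. On $\mathcal E$, for all $k\le N$ and all $i$,

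$$\|c_k\|\le\frac{2\|w_k\|}{\varepsilon},\qquad |\langle w_i,c_k\rangle|\le\frac{2h}\varepsilon\le2\varepsilon^3<\frac13. \tag{4}$$

**Step 2: up to a stopping time, only pivots freeze.** Let $V_k=\sum_{j\le k}\delta_jc_j$. Off $\mathcal E$, set $T=0$. On $\mathcal E$, let $T$ be the first $k$ for which $k=N$ or $h\|V_k\|^2>1/4$. We claim that, for $0\le k\le T$,

$$\text{the units alive after } k \text{ steps are } k+1,\dots,n,\quad\text{and}\quad z^k_i=-\langle w_i,V_k\rangle\ \text{ for } i>k. \tag{5}$$

This is clear for $k=0$. Suppose it holds for $k-1$, where $k\le T$. Then every alive coordinate has modulus at most $\sqrt h\,\|V_{k-1}\|\le1/2$. The pivot is $k$, and by (1) the direction is

$$u^k=e_k-\sum_{i>k}\langle w_i,c_k\rangle e_i .$$

Moving the pivot to either of $\pm1$ requires $|\delta|\le3/2$. By (4), such a move changes each other coordinate by less than $1/2$. So both possible steps freeze the pivot and nothing else, and (5) follows.

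For $k\le T$, let $\theta_k=-\langle w_k,V_{k-1}\rangle$ be the pivot's value before its step. Then $\delta_k=z_k-\theta_k$, where the final sign $z_k$ equals $1$ exactly when $U_k\le(1+\theta_k)/2$. Given $\mathcal F_{k-1}$, we thus have $z_k\ne\eta_k$ with probability $|\theta_k|/2$. The variables $\delta_k$ and $\delta_k-\eta_k$ are the conditionally centered versions of $z_k$ and $z_k-\eta_k$. Hence, on $\{k\le T\}\in\mathcal F_{k-1}$,

$$\mathbb E[\delta_k^2\mid\mathcal F_{k-1}]\le1,\qquad \mathbb E[(\delta_k-\eta_k)^2\mid\mathcal F_{k-1}]\le2|\theta_k|. \tag{6}$$

By (4), (6) and orthogonality of martingale increments, for every $k$,

$$h\,\mathbb E\big[\|V_{k\wedge T}\|^2\mid\mathcal F_0\big]\le \mathbf 1_{\mathcal E}\,h\sum_{j\le N}\|c_j\|^2\le\frac{4rh}{\varepsilon^2}=4\varepsilon^2. \tag{7}$$

On $\mathcal E\cap\{T<N\}$ we have $h\|V_T\|^2>1/4$. Markov's inequality therefore gives $\mathbb P(T<N)\le4\varepsilon^3+16\varepsilon^2\le3\varepsilon$. Since the last $m$ units form a uniform sample,

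$$\mathbb E\sum_{k>T}v_k^2\le\frac mn+\mathbb P(T<N)\le5\varepsilon. \tag{8}$$

**Step 3: four error terms.** Let $g_k=\sum_{i\le k}v_iw_i$. Because $X^\top v=0$, we also have $g_k=-\sum_{i>k}v_iw_i$. So $\langle u^k,v\rangle=v_k+\langle c_k,g_k\rangle$ for $k\le T$, and

$$\langle z-\eta,v\rangle=\underbrace{\sum_{k\le T}(\delta_k-\eta_k)v_k}_{R_1}+\underbrace{\sum_{k\le T}\delta_k\langle c_k,g_k\rangle}_{R_2}+\underbrace{\langle z-z^T,v\rangle}_{R_3}-\underbrace{\sum_{k>T}\eta_kv_k}_{R_4}.$$

The coefficients $v_k$ and $\langle c_k,g_k\rangle$ are $\mathcal F_0$-measurable, so $R_1$, $R_2$ and $R_4$ are sums of martingale differences.

*The term $R_1$.* We have $\mathbf 1_{\{k\le T\}}|\theta_k|\le\sqrt h\,\|V_{(k-1)\wedge T}\|$. By (7), its conditional mean given $\mathcal F_0$ is at most $2\varepsilon$. Then (6) gives

$$\mathbb ER_1^2\le\mathbb E\sum_{k\le T}2|\theta_k|v_k^2\le4\varepsilon .$$

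*The term $R_2$.* Condition on the unordered set of the first $k$ units. This set determines $g_k$. The $k$th unit is uniform in it, so $\|w_k\|^2$ has conditional mean at most $r/k$. Applying (2) to the vectors $v_iw_i$, whose average is zero, gives $\mathbb E\|g_k\|^2\le kh/n$. Thus

$$\mathbb E\big[\|w_k\|^2\|g_k\|^2\big]\le\frac rk\cdot\frac{kh}n=\frac{\varepsilon^4}n .$$

By (4) and (6),

$$\mathbb ER_2^2\le\frac4{\varepsilon^2}\sum_{k\le N}\mathbb E\big[\|w_k\|^2\|g_k\|^2\big]\le4\varepsilon^2 .$$

*The terms $R_3$ and $R_4$.* Given $\mathcal F_T$, the walk restarts from $z^T$ with alive set $\{T+1,\dots,n\}$. By (3) and (8),

$$\mathbb ER_3^2\le\frac{5\varepsilon}\phi,\qquad \mathbb ER_4^2=\mathbb E\sum_{k>T}v_k^2\le5\varepsilon .$$

Finally, the triangle inequality and $\varepsilon<1/6$ give

$$\|\langle z-\eta,v\rangle\|_{L^2}\le2\sqrt\varepsilon+2\varepsilon+2\sqrt{5\varepsilon/\phi}\le8\sqrt{\varepsilon/\phi}. \qquad ∎$$

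## 4. The central limit theorems

**Proof of Corollary 2.** Theorem 1 and the second bound in (3) give

$$\frac{\|\langle z,\mu\rangle-\langle\eta,v\rangle\|_{L^2}}{\|v\|}\le\frac{8(rh)^{1/8}}{\sqrt\phi}+\frac{\xi\|\beta\|}{\sqrt{1-\phi}\,\|v\|}\longrightarrow0 .$$

Since $\mathbb E\langle z,\mu\rangle=0$ and $\|\langle\eta,v\rangle\|_{L^2}=\|v\|$, it follows that $\operatorname{Var}\langle z,\mu\rangle/\|v\|^2\to1$.

For each fixed $t$, the characteristic function of $\langle\eta,v\rangle/\|v\|$ is

$$\prod_i\cos\big(tv_i/\|v\|\big)=\exp\big(-t^2/2+O(t^4\alpha^2)\big)\longrightarrow e^{-t^2/2}.$$

Slutsky's lemma finishes the proof. ∎

To recover the results of [2], note that their hypotheses force $X$ to have rank $d$ for large $n$. Put $K=n\xi^2/\lambda_{\min}(X^\top X)$. The leverages $x_i^\top(X^\top X)^{-1}x_i$ are at most $K/n$ and sum to $d$. Hence

$$1\le d\le K,\qquad rh\le\frac{dK}n\le\frac{K^2}n. \tag{9}$$

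**Proof of Theorem A.** The hypotheses give $K=O(\log n)$, so $rh\to0$ by (9). They also give $\alpha\to0$ and

$$\frac{\xi^2\|\beta\|^2}{(1-\phi)\|v\|^2}=O(\log^{-c}n).$$

Apply Corollary 2, recalling that $\hat\tau-\tau=\langle z,\mu\rangle/n$. ∎

**Proof of Theorem B.** Here $K=\kappa(1-\phi)/\phi=O(\kappa)$, so the hypothesis implies $\alpha K^2\to0$. Since $\alpha\ge n^{-1/2}\ge1/n$, (9) shows that both $\alpha$ and $rh$ are at most $\alpha K^2$. Apply Corollary 2 with $\mu=v$ and $\beta=0$. ∎

**Remark.** By (9), the conditions $\alpha\to0$ and $\kappa=o(\sqrt n)$ already give the conclusion of Theorem B when $\phi$ is bounded away from $0$. The allowed dimension also increases. The hypothesis of Theorem B forces $d=o(n^{1/5})$, because $d=O(\kappa)$ and $\alpha\ge n^{-1/2}$. Under the two covariate assumptions of Theorem A, (9) gives $rh=O(d^2\log n/n)$, so our condition $rh\to0$ holds for all $d=o(\sqrt{n/\log n})$.
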